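# A short proof of the sharp regularity of SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holden and Yuan determined, up to constants, the variation, the modulus of continuity and the law of the iterated logarithm of SLE in its natural parametrisation. We give a short proof of all three theorems, for both whole-plane variants, including the tail bounds and the fact that the constants are deterministic. All lower bounds come from one event: the Brownian driving function stays in a fixed interval.

## 1. The theorem

Let $\eta:\mathbb R\to\mathbb C$ be one of the following curves from $\infty$ to $\infty$:

- **(i)** two-sided whole-plane $\mathrm{SLE}_\kappa$ through $0$, with $0<\kappa<8$ and $d=1+\kappa/8$;
- **(ii)** whole-plane space-filling $\mathrm{SLE}_\kappa$, with $\kappa>4$ and $d=2$.

Two-sided $\mathrm{SLE}_8$ is the case $\kappa=8$ of (ii). The curve is parametrised by $d$-dimensional Minkowski content, which is area in case (ii), and $\eta(0)=0$. Put $\beta=d/(d-1)$, $\log^*x=\max(1,\log x)$, and
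$$\psi(x)=x^d\big(\log^*\log^*\tfrac1x\big)^{1-d},\qquad \omega(t)=t^{1/d}\big(\log^*\tfrac1t\big)^{1/\beta},\qquad \sigma(t)=t^{1/d}\big(\log^*|\log t|\big)^{1/\beta}.$$
For an interval $I$, with $(t_i)$ ranging over finite increasing sequences in $I$, define
$$V(I)=\lim_{\delta\downarrow0}\ \sup_{t_{i+1}-t_i<\delta}\sum_i\psi(|\eta(t_{i+1})-\eta(t_i)|),\qquad \Omega(I)=\lim_{\delta\downarrow0}\sup_{\substack{s,t\in I\\0<t-s<\delta}}\frac{|\eta(t)-\eta(s)|}{\omega(t-s)},$$
$$[\eta]_{\psi,I}=\inf\Big\{u>0:\ \sup_{(t_i)}\sum_i\psi\big(|\eta(t_{i+1})-\eta(t_i)|/u\big)\le1\Big\}.$$

**Theorem** (Holden–Yuan [HY, Theorems 1.1–1.3]). *There are deterministic $c_0,c_1,c_2,c_3\in(0,\infty)$ with the following properties.*

**(a)** *Almost surely, $V(I)=c_0|I|$ for every bounded interval $I$.*

**(b)** *Almost surely, $\Omega(I)=c_1$ for every nondegenerate bounded interval $I$.*

**(c)** *For each $t_0\in\mathbb R$, almost surely*
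$$\limsup_{t\downarrow0}\frac{|\eta(t_0+t)-\eta(t_0)|}{\sigma(t)}=c_2,\qquad \limsup_{t\to\infty}\frac{|\eta(t)|}{\sigma(t)}=c_3.$$

**(d)** *For every bounded interval $I$ there is $c>0$, depending on $|I|$, such that for all $u>0$,*
$$\mathbb P([\eta]_{\psi,I}>u)+\mathbb P\Big(\sup_{s,t\in I,\ s<t}\frac{|\eta(t)-\eta(s)|}{\omega(t-s)}>u\Big)\le c^{-1}e^{-cu^\beta}.$$

**Earlier work.** The variation exponent $d$ was identified in [Be, We, FT], with a non-sharp logarithmic refinement in [Yu]. The Hölder exponent $1/d$ comes from [Z2, GHM]. The only proof of the theorem that I know is in [HY]. The recent papers [Z3, Z4] treat related questions: Hölder continuity up to the boundary, and upper tails of the content.

**What is new.** Only the proof is new. The main work in [HY] is a conditional lower bound for fast crossings, valid when the past curve has a "nice" tip. Niceness is propagated from one circle to the next using a support theorem and changes of measure, and the argument is then adapted to space-filling SLE. We need none of this.

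1. Confining the chordal driving function makes the hull thin, by a direct computation with Loewner's equation. Independent repetitions give $c_1>0$ in both cases at once (§§5–6).
2. A counting argument deduces $c_2,c_3>0$ from the resulting fast intervals. It uses only scaling and stationary increments, with no decorrelation estimate (§7).
3. In case (i), the upper tail follows from the distortion theorem once the curve is cut into equal capacity steps. In case (ii), a Peierls argument replaces the estimate that [HY] quotes from [GHM] (§3).

No result of [HY] is used. Its supplementary theorems, on inscribed balls and on chordal SLE at the boundary, are not treated here.

## 2. Standard facts

Constants $c,C\in(0,\infty)$ depend only on the law of $\eta$ and may change from line to line. Write $D(J)=\operatorname{diam}\eta(J)$.

**(F1) Invariance** [Z1, Corollary 4.7; HS, Lemma 2.3]. For $s\in\mathbb R$ and $\lambda>0$, both $\eta(s+\cdot)-\eta(s)$ and $\eta^\lambda:=\lambda^{-1/d}\eta(\lambda\,\cdot)$ have the law of $\eta$.

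Let $\gamma$ be ordinary chordal $\mathrm{SLE}_\kappa$ in $\mathbb H$ from $0$ to $\infty$, in capacity time. Denote its driving function by $W=\sqrt\kappa B$, its filtration by $\mathcal F_t$, its hulls by $K_t$, and its Loewner maps by $g_t:H_t=\mathbb H\setminus K_t\to\mathbb H$.

**(F2) Content** [LR, Theorem 1.1; Z1, Lemma 2.6]. For $\kappa<8$, the content of $\gamma[0,t]$ is continuous and strictly increasing in $t$. Given $\mathcal F_t$, the content measure of $\gamma[t,\infty)$ has mean density
$$\mathbf 1_{H_t}(z)\,|g_t'(z)|^{2-d}\,G(g_t(z)-W_t),\qquad G(z)=c\,(\operatorname{Im}z)^{d-2}(\sin\arg z)^{8/\kappa-1}.$$
A conformal map $f$ multiplies content measure by $|f'|^d$.

**(F3) A chordal piece.** Put $\Gamma_t=\gamma[0,t]\cap\mathbb H$ in case (i) and $\Gamma_t=K_t$ in case (ii). One can couple $\eta$ and $\gamma$ so that, for a random conformal map $\varphi$ on $\mathbb H$ and increasing finite times $T_t\ge0$,
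$$\eta(T_0)\notin\varphi(\mathbb H),\qquad \eta[T_0,T_t]\cap\varphi(\mathbb H)=\varphi(\Gamma_t).$$
In case (i) this is the definition of the second arm. In case (ii), the future of $\eta$ given its past consists of one or countably many chordal space-filling SLEs. Each is an ordinary chordal SLE whose bubbles are filled as they are disconnected [DMS, §1.4.1; MS, §1.2.3].

**(F4) The forward arm in case (i)** [Z1, §2; Z2, §§2–4; LW, §2]. The curve $\eta|_{[0,\infty)}$ is a whole-plane $\mathrm{SLE}_\kappa(2)$. Index it by $u\in\mathbb R$, where $e^u$ is the logarithmic capacity of its hull. Let $\vartheta_u/\pi$ be the harmonic measure of its left side from $\infty$. Then $\vartheta$ is a stationary ergodic diffusion with invariant density $c\sin^{8/\kappa}$, and it determines the curve up to rotation.

Given the curve up to time $u$, its law on $[u,u+1]$ is that of chordal $\mathrm{SLE}_\kappa$ in the remaining domain, from the tip to the starting point, weighted by
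$$e^{2-d}\,(\sin\vartheta_{u+1}/\sin\vartheta_u)^{8/\kappa-1}\,\mathbf 1\{\text{alive at }u+1\}.$$
*Alive* means that the chordal curve has neither ended nor separated its target from $\infty$.

**(F5) Locality in case (ii).** Up to a time shift, $\eta$ is a function of a whole-plane Gaussian free field $\Phi$ modulo $2\pi\chi$, where $\chi=\sqrt\kappa/2-2/\sqrt\kappa$. This function commutes with translations and dilations [MS]. The segments of $\eta$ in an open set are determined by $\Phi$ on any $\delta$-neighbourhood of that set [GMS, Lemma 2.4]. The germ $\sigma$-field of $\Phi$ at $0$ is trivial [HS, Lemma 2.2].

We also use Koebe's theorems and the classical bound
$$|F'(z)|\ge|F'(\infty)|\,(1-|z|^{-2})\tag{1}$$
for univalent $F$ on $\{|z|>1\}$ fixing $\infty$ [Po, Chapter 3].

## 3. The upper tail

**Proposition 1.** $\mathbb P(D[0,1]>u)\le Ce^{-cu^\beta}$.

Let $\tau_r=\inf\{t\ge0:|\eta(t)|=r\}$. It suffices to find $\lambda,c>0$ such that
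$$\mathbb E\,e^{-\lambda\tau_r}\le Ce^{-cr}\quad\text{for large }r.\tag{2}$$
Indeed, with $a=c/(2\lambda)$ this gives $\mathbb P(\tau_r\le ar)\le Ce^{-cr/2}$. By scaling, the left side equals $\mathbb P(\max_{[0,1]}|\eta|\ge a^{-1/d}r^{1/\beta})$. This scaling reduction is also used in [HY].

*Proof of (2) in case (i).* Put $u=\log r-3$. At capacity time $u+1$ the curve is still inside $B(0,r)$, because $4e^{u+1}<r$. So $\tau_r$ is at least the content $\Theta$ created during $[u,u+1]$. We will show that the chordal curve in (F4) satisfies
$$\mathbb E^{\rm chordal}[e^{-\Theta};\ \text{alive at }u+1]\le e^{-cr},\tag{3}$$
whatever the past. This gives (2), since $\mathbb E(\sin\vartheta_u)^{1-8/\kappa}<\infty$.

First, there is $p>0$ with the following property. *Chordal SLE in $\mathbb H$ from $0$ to any target $x$ has probability at least $p$, before leaving the unit disc, either to end or to create content at least $p$ in $\{\operatorname{Im}z\ge p\}$.*

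To see this, note that SLE from $0$ to $1$ is bounded, as $\kappa<8$. By scaling there is $b\in(0,1)$ such that the first alternative has probability at least $1/2$ when $|x|\le b$. For $|x|>b$, take SLE from $0$ to $\infty$, which creates positive content in $\mathbb H$ before leaving $B(0,b/2)$. The map $z\mapsto z/(1+z/x)$ turns it into SLE from $0$ to $x$. On $B(0,b/2)$ this map has modulus less than $1$, and it multiplies heights and infinitesimal lengths by at least $4/9$. This proves the property.

Now divide $[u,u+1]$ into $n=\lceil r\rceil$ equal steps. At the start of a step, let $F$ map $\{|z|>1\}$ onto the current domain, fixing $\infty$ and sending $1$ to the tip. Use the half-plane coordinate
$$f(z)=F\Big(\frac{i+\delta z}{i-\delta z}\Big),\qquad \delta^2=b'/n,$$
where $b'$ is a small constant. The Möbius map sends the unit half-disc into $B(1,4\delta)$. Growth inside that ball takes capacity time at most $C\delta^2$, which is less than $1/n$ for small $b'$. By (1), on the unit half-disc,
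$$|f'(z)|\ge c\,r\delta^2\operatorname{Im}z\ge c\operatorname{Im}z.$$
So in each step, with conditional probability at least $p$, the curve either dies or creates content at least $c$. The left side of (3) is therefore at most $(1-p+pe^{-c})^n$. ∎

*Proof of (2) in case (ii).* For $v\in\mathbb Z^2$, let $\xi_v$ be the shortest duration of a segment of $\eta$ that runs from $\partial B(v,1)$ to $\partial B(v,2)$ within $\overline B(v,2)$. It is positive because $\eta$ is continuous and tends to $\infty$ at both ends. By (F5), it is a function $\Xi$ of $\Phi(v+\cdot)$ on $B(0,3)$.

*A chain of discs.* Take $r=13(m+1)$ and $v_0=0$. For $0\le k\le m$, let $t_k$ be the last time before $\tau_r$ at which $\eta$ is in $\overline B(v_k,12)$, and let $v_{k+1}$ be a lattice point nearest to $\eta(t_k)$. The times $t_k$ increase. Consecutive points $v_k$ are at most $13$ apart, and all pairs are at least $11$ apart. During $[t_{k-1},t_k]$ the curve crosses the annulus about $v_k$, so
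$$\tau_r\ge\xi_{v_1}+\dots+\xi_{v_m}.$$
There are at most $27^{2m}\le e^{7m}$ possible chains. It therefore suffices to find $\lambda$ such that every deterministic chain satisfies
$$\mathbb E\prod_{k=1}^m e^{-\lambda\xi_{v_k}}\le e^{-8m}.\tag{4}$$

*The harmonic parts.* By the Markov property, in the disjoint discs $B(v_k,5)$ the field is a sum of harmonic functions $\mathfrak h_k$ and zero-boundary fields, the latter independent of each other and of $(\mathfrak h_k)$. Let $\mathcal E(\mathfrak h_k)=\frac1{2\pi}\int_{B(v_k,4)}|\nabla\mathfrak h_k|^2$, and let $e_0<\infty$ be its mean.

Harmonic extension decreases Dirichlet energy, and the discs are disjoint. Hence $\sum_k\mathcal E(\mathfrak h_k)$ is a quadratic form of operator norm at most $1$ in the standard Gaussian $\Phi$. It has the law of $\sum a_iN_i^2$, with independent standard normals $N_i$, $0\le a_i\le1$ and $\sum a_i=me_0$. Thus
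$$\mathbb E\exp\Big(\tfrac14\sum_k\mathcal E(\mathfrak h_k)\Big)=\prod_i(1-a_i/2)^{-1/2}\le e^{me_0/2}.\tag{5}$$

*One disc.* Put $K=2e_0+32$. For $g$ harmonic on $B(0,5)$, let $q_\lambda(g)=\mathbb E\,e^{-\lambda\Xi(\Phi^0+g)}$, where $\Phi^0$ is a zero-boundary field.

Suppose $\mathcal E(g),\mathcal E(\tilde g)\le K$. Subtracting a multiple of $2\pi\chi$, we may assume $|g(0)-\tilde g(0)|\le2\pi\chi$. By a cutoff and Poincaré's inequality, $g-\tilde g$ agrees on $B(0,3)$ with a function supported in $B(0,4)$ of energy at most $C$. Cameron–Martin and Cauchy–Schwarz give $q_\lambda(g)^2\le Cq_\lambda(\tilde g)$.

Average this over the actual harmonic part $\tilde g$ of $\Phi$, on the event $\mathcal E(\tilde g)\le K$, which has probability at least $1/2$. We get
$$\sup_{\mathcal E(g)\le K}q_\lambda(g)^2\le C\,\mathbb E\,e^{-\lambda\xi_0}\longrightarrow0\qquad(\lambda\to\infty).$$
So for large $\lambda$ we have $q_\lambda(g)\le e^{(\mathcal E(g)-K)/4}$ for every $g$, the case $\mathcal E(g)>K$ being trivial. Conditioning on $(\mathfrak h_k)$ and applying (5) proves (4). ∎

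## 4. Part (d), and the constants are finite and deterministic

The upper bounds follow from Proposition 1 by the classical arguments for Brownian motion. The one for variation goes back to Taylor [Ta].

By (F1) we may take $I=[0,1]$, and we may assume that $u$ is large. For $k\ge0$ and $0\le j<2^k$, put
$$J_{k,j}=[j2^{-k},(j+2)2^{-k}],\qquad Y_{k,j}=\big(2^{k/d}D(J_{k,j})\big)^\beta.$$
Each $Y_{k,j}$ has the law of one variable $Y$, and $\mathbb P(Y>x)\le Ce^{-cx}$. Assign each $[s,t]\subset[0,1]$ to some $J_{k,j}\supset[s,t]$ with $2^{-k-1}<t-s\le2^{-k}$.

**Modulus.** By a union bound, outside an event of probability $Ce^{-cu^\beta}$ we have $Y_{k,j}\le u^\beta(k+1)$ for all $k,j$. Then $|\eta(t)-\eta(s)|\le Cu\,\omega(t-s)$ for all $s<t$ in $[0,1]$.

**Variation.** Call $J_{k,j}$ *bad* if $Y_{k,j}>u^\beta\log(k+2)$. Let $\Sigma$ be the sum of $D(J_{k,j})^d$ over all bad intervals. Then
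$$\mathbb E\,\Sigma=\sum_k\mathbb E\big[Y^{d-1};\,Y>u^\beta\log(k+2)\big]\le C\sum_k(k+2)^{-cu^\beta}\le Ce^{-cu^\beta}.$$
Consider any partition. If $[s,t]$ is assigned to an interval that is not bad, then $\psi(|\eta(t)-\eta(s)|/u)\le C(t-s)$. At most four partition intervals are assigned to each bad interval, and $\psi(x)\le x^d$. Hence
$$\sum_i\psi\big(|\eta(t_{i+1})-\eta(t_i)|/u\big)\le C+4\Sigma.$$
Since $\psi(ax)\le a^d\psi(x)$ for $a\le1$, we get $[\eta]_{\psi,I}\le Cu$ on $\{\Sigma\le1\}$. Markov's inequality completes the proof of (d). In particular $V(I)$ and $\Omega(I)$ are finite almost surely.

**Iterated logarithm.** For large $u$, the probabilities $\mathbb P(D[0,2^k]>u\,\sigma(2^k))$ are summable over $k\in\mathbb Z$. So both upper limits in (c) are finite.

**Lemma 2.** *Let $X$ be a rotation-invariant functional of $\eta|_{[0,\infty)}$. If $X(\eta^\lambda)$ converges almost surely as $\lambda\downarrow0$, then $X$ is almost surely constant.*

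*Proof.* The limit is invariant under rotations and scaling. In case (i) it is a shift-invariant function of $\vartheta$, hence constant by (F4).

In case (ii) it is a dilation-invariant function of $\Phi$. Any event can be approximated by events that depend on $\Phi$ in a large disc. For a dilation-invariant event, rescaling makes the disc as small as we like. So the event belongs to the germ $\sigma$-field, and the limit is constant by (F5).

Finally, every $X(\eta^\lambda)$ has the law of $X$, so $X$ equals that constant. ∎

The lemma applies to all four quantities:

- The upper limits in (c), with $t_0=0$, are scale invariant.
- For $X=\Omega[0,1]$, the quantity $X(\eta^\lambda)=\Omega[0,\lambda]$ is monotone in $\lambda$.
- For $X=V[0,1]$ we have $X(\eta^\lambda)=V[0,\lambda]/\lambda$, because $\psi(ax)/\psi(x)\to a^d$ as $x\downarrow0$. By continuity of $\eta$, $V$ is additive over adjacent intervals. The monotone function $t\mapsto V[0,t]$ is differentiable almost everywhere. By Fubini and stationarity, it almost surely has a right derivative at $0$.

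By (F1), together with monotonicity in $I$ and approximation by rational intervals, (a)–(c) hold with deterministic constants in $[0,\infty)$. It remains to prove that they are positive.

## 5. A confined driving function gives a thin hull

Let $\mu_t$ be the content measure of $\Gamma_t$. In case (ii) this is area restricted to $K_t$.

**Lemma 3.** *There are constants $a,C$ such that for all large $n$, with probability at least $e^{-an}$,*
$$\Gamma_1\text{ meets }[-1,1]\times[1,2],\qquad \mu_1\{\operatorname{Im}z\ge\tfrac12\}\le Cn^{1-d}.\tag{6}$$

*Proof.* We work up to time $n>64$ and rescale at the end. Put $R=\{\operatorname{Im}z\ge\sqrt n/2\}$.

**Step 1: the event.** Let $A_k$ be the event that, for each integer $0\le j<k$,
$$\max_{j\le t\le j+1}|W_t-W_j|\le\tfrac12,\qquad (W_{j+1}-W_j)\operatorname{sgn}W_j\le0,$$
where $\operatorname{sgn}0=1$. By symmetry, $\mathbb P(A_{k+1}\mid\mathcal F_k)=p\,\mathbf 1_{A_k}$ for a constant $p>0$. On $A_k$ we have $|W_j|\le1/2$ at integer times $j\le k$, so $|W|\le1$ on $[0,k]$.

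Write $g_t(z)=x_t+iy_t$ and $Z_t=g_t(z)-W_t$. Loewner's equation $\dot g=2/Z$ gives
$$\dot x=\frac{2(x-W)}{|Z|^2},\qquad \dot y=-\frac{2y}{|Z|^2},\qquad \frac{d}{dt}\log(y|g'|)=\frac{2(x-W)^2}{|Z|^2}\,\frac{\dot y}{y}.\tag{7}$$
While $|W|\le1$, a point with $|x|>1$ moves outwards and cannot be swallowed. Also, $y^2$ decreases at rate at most $4$. Set $y_t=0$ for $z\in K_t$. Then, if $|W|\le1$ on $[0,t]$, $s\le t$ and $z\in H_s$,
$$z\in K_t\ \text{ or }\ |x_t|\le1\quad\Longrightarrow\quad |x_s|\le1\ \text{ and }\ y_s^2\le y_t^2+4(t-s).\tag{8}$$

In particular, on $A_n$ the hull $K_n$ lies in $[-1,1]\times(0,2\sqrt n]$. Its half-plane capacity is $2n$, so it is not contained in the half-disc of radius $\sqrt{n+1}$. Its highest point, which belongs to $\Gamma_n$, therefore has height at least $\sqrt n$.

We will show that
$$\mathbb E[\mu_n(R)\mid A_n]\le Cn^{1-d/2}.\tag{9}$$
Markov's inequality and scaling by $n^{-1/2}$ then give (6) with probability at least $p^n/2$.

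**Step 2: area.** Let
$$S=[-1,1]\times(0,4],\qquad U_k=R\cap g_k^{-1}(S),\qquad U=\bigcup_{k=0}^nU_k.$$
Work on $A_n$. Applying (8) at the last integer time before a point is swallowed shows that $K_n\cap R\subset U$.

Take $z\in U$, and let $k$ be the first index with $z\in U_k$. Since $y_0>4$, we have $k\ge1$. By (8), $|x_t|\le1$ for all $t\le k$. So $y_{k-1}>4$, and $1\le y_k\le4$. On $[0,k]$ we have $|x-W|\le2$, so the last expression in (7) is at least $8\dot y/y^3$. Integrating,
$$\log\frac{y_k|g_k'(z)|}{y_0}\ge-\frac4{y_k^2}\ge-4,\qquad\text{hence}\qquad |g_k'(z)|\ge c\sqrt n.$$
The points with first index $k$ are mapped into $S$ by $g_k$, so they occupy area at most $C/n$. Summing over $k$,
$$\operatorname{area}(U)\le C\quad\text{on }A_n.\tag{10}$$
This proves (9) in case (ii).

**Step 3: content, in case (i).** We have $G(z)=c|z|^{d-2}(\sin\arg z)^\alpha$ with $\alpha=\kappa/8+8/\kappa-2>0$. Put $\epsilon=\min(4-4/d,\,2\alpha/d)>0$. Whenever $|Z_t|\le4$,
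$$G(Z_t)^{2/d}\le C\,\frac{y_t^\epsilon}{|Z_t|^2}=-\frac C{2\epsilon}\,\frac d{dt}\,y_t^\epsilon.\tag{11}$$

Let $\Theta_k$ be the content that $\gamma$ creates in $R$ during $[k+1,k+2]$. Since $\gamma[0,1]$ misses $R$, we have $\mu_n(R)=\sum_{k=0}^{n-2}\Theta_k$. For $t\in[k,k+1]$ put
$$O_t=\{z\in R\cap H_t:\ |x_t|\le1,\ y_t\le3\}$$
if $|W|\le1$ on $[0,t]$, and $O_t=\emptyset$ otherwise. By (8), $O_t\subset U_k$, and on $A_{k+2}$ the set $O_t$ contains $K_{k+2}\cap H_t\cap R$. So on $A_{k+2}$, the content created in $O_t$ after time $t$ is at least $\Theta_k$.

Apply (F2) at time $t$ and average over $t\in[k,k+1]$:
$$\mathbb E[\Theta_k;A_{k+2}]\le\mathbb E\Big[\int_k^{k+1}\!\!\int_{O_t}|g_t'(z)|^{2-d}\,G(Z_t)\,dz\,dt\,;\ A_k\Big].$$
Here $dz$ denotes area. We have $\int_{O_t}|g_t'|^2\,dz\le6$. By Hölder's inequality and (11), the double integral is at most
$$6^{1-d/2}\Big(\int_k^{k+1}\!\!\int_{O_t}G(Z_t)^{2/d}\,dz\,dt\Big)^{d/2}\le CL_k^{d/2},\qquad\text{where } L_k=\int_{U_k}y_k^\epsilon\,dz.$$
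The variable $L_k$ is $\mathcal F_k$-measurable, $\Theta_k$ is $\mathcal F_{k+2}$-measurable, and each step of $A_n$ has conditional probability exactly $p$. Therefore
$$\mathbb E[\Theta_k\mid A_n]\le Cp^{-2}\,\mathbb E[L_k^{d/2}\mid A_n].$$

On $A_n$, suppose $z\in U_j\cap U_k$ with $j<k$. By (8), $g_t(z)\in S$ throughout $[j,k]$. There $|Z_t|^2\le20$, so $y_k\le e^{-(k-j)/10}y_j$ by (7). Summing a geometric series for each $z$ and using (10),
$$\sum_kL_k\le C\operatorname{area}(U)\le C.$$
By concavity, $\sum_kL_k^{d/2}\le Cn^{1-d/2}$. This proves (9). ∎

## 6. Fast intervals, and $c_1>0$

We repeat Lemma 3 on many short time intervals, as Csörgő and Révész [CR] do to find small increments of Brownian motion.

**Proposition 4.** *There is $c>0$ with the following property. For each nondegenerate bounded interval $I$, almost surely, for all large $M$ there is an interval $J\subset I$ with*
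$$|J|\ge1/M,\qquad D(J)\ge c\,|J|^{1/d}(\log M)^{1/\beta}.\tag{12}$$

*Proof.* Put $N=\lceil e^{2an}\rceil$ and $\delta=N^{-1/2}$. For $s=0,\delta^2,\dots,1-\delta^2$, the sets
$$\Gamma^{(s)}=g_s(\Gamma_{s+\delta^2}\cap H_s)-W_s$$
are independent copies of $\delta\Gamma_1$. The probability that no $\delta^{-1}\Gamma^{(s)}$ satisfies (6) is at most $\exp(-e^{an})$. So almost surely, for all large $n$, one of them does. Fix such an $s$, and choose $w\in\Gamma^{(s)}\cap([-\delta,\delta]\times[\delta,2\delta])$. With $\varphi$ from (F3), set
$$F(z)=\varphi\big(g_s^{-1}(W_s+z)\big),\qquad \Delta=\overline B(w,\delta/2),\qquad \rho=\delta|F'(w)|.$$
By Koebe's theorems, $F(\Delta)\supset B(F(w),\rho/8)$ and $|F'|\le C\rho/\delta$ on $\Delta$.

By (F3), the curve $\eta|_{[T_0,T_{s+\delta^2}]}$ starts outside $F(\Delta)$ and visits $F(w)$. It therefore has a segment of diameter at least $\rho/8$ that lies in $F(\Gamma^{(s)}\cap\Delta)$. By (6) and conformal covariance of content, the duration of this segment is at most $h:=C\rho^dn^{1-d}$. Extend its time interval to the right, to an interval $J$ of length $h$. Then
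$$D(J)\ge\rho/8\ge c\,|J|^{1/d}n^{1/\beta}.$$

It remains to bound $h$. Since $\rho\le8D[T_0,T_1]$, we have $h\to0$ as $n\to\infty$. In the other direction, the distortion theorem in $\mathbb H$ gives $|F'(w)|\ge c\delta|F'(i)|$. As a function of $s\in[0,1]$, $|F'(i)|$ is positive and continuous. So $\rho/\delta^2$ is bounded below by a positive random constant, and $h\ge e^{-5an}$ for large $n$.

Take $n=\lfloor(\log M)/(10a)\rfloor$. We have shown that the following event has probability tending to $1$ as $L\to\infty$: for all large $M$, some $J\subset[0,L]$ with $|J|\ge M^{-1/2}$ satisfies the second inequality in (12). Map $[0,L]$ affinely onto $I$ and use (F1). The ratio $D(J)/|J|^{1/d}$ is unchanged, and $M^{-1/2}|I|/L\ge1/M$ for large $M$. Letting $L\to\infty$ finishes the proof. ∎

In (12), $|J|\to0$ as $M\to\infty$, and $D(J)\ge c\,\omega(|J|)$. Since $\omega$ is increasing near $0$, it follows that $c_1>0$.

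## 7. From fast intervals to the iterated logarithm and the variation

This section uses only (F1) and Proposition 4. The idea, familiar from the theory of porous sets [KR], is that if most intervals contain a fast piece of relative length $1/M$, then a typical time falls next to one within $M^2$ generations.

Put
$$Q(t;h_1,h_2)=\max_{h_1\le h\le h_2}\frac{D[t,t+h]}{h^{1/d}},\qquad b_M=3^{-1/d}c\,(\log M)^{1/\beta},$$
with $c$ from (12) and $M\ge4$ an integer. The *children* of an interval $I$ are its $M$ equal parts. Call a child *marked* if $Q(t;|I|/M,|I|)\ge b_M$ for all its points $t$. Call $I$ *good* if it has a marked child.

By (F1), the probability $\varepsilon_M$ that $I$ is not good does not depend on $I$. Moreover $\varepsilon_M\to0$. Indeed, suppose $J=[s,s+h]\subset[\frac12,1]$ satisfies (12). Some child of $[0,1]$ lies in $[s-2/M,s]$. For $t$ in that child, $[t,s+h]$ contains $J$ and has length at most $\min(1,3h)$. So the child is marked.

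Let $\theta$ be uniform on $[0,1]$ and independent of $\eta$. Let $[0,1]=I_0\supset I_1\supset\cdots$ be the successive children containing $\theta$. Let $\nu$ be the first $k$ for which $I_{k+1}$ is marked. Given $\eta$ and $I_k$, the next child is uniform. So for $k<M^2$,
$$\mathbb P(\nu=k)\ge\frac1M\,\mathbb P(\nu\ge k,\ I_k\text{ good})\ge\frac1M\big(\mathbb P(\nu\ge M^2)-\varepsilon_M\big).$$
Summing over these $k$ gives
$$\mathbb P(\nu\ge M^2)\le\varepsilon_M+1/M\longrightarrow0.$$

Put $T=M^{M^2}$. If $\nu<M^2$, then $Q(\theta;T^{-1},1)\ge b_M$. By (F1), this random variable has the same law as $Q(0;T^{-2},T^{-1})$ and as $Q(0;T,T^2)$. Each of these is therefore at least $b_M$ for infinitely many $M$, almost surely. For $h$ in either window, $\log|\log h|\le3\log M$. Hence
$$\limsup_{h\downarrow0}\frac{D[0,h]}{\sigma(h)}\ge c,\qquad \limsup_{h\to\infty}\frac{D[0,h]}{\sigma(h)}\ge c.$$
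Now $D[0,h]\le2\max_{0\le t\le h}|\eta(t)|$, and $\sigma$ is increasing near $0$ and increases to infinity near $\infty$. Thus $c_2,c_3>0$.

Finally we use Taylor's covering argument [Ta], as [HY] does. For fixed $b>0$ we have $\psi(b\sigma(h))/h\to b^d$ as $h\downarrow0$. By (c) and Fubini, almost surely almost every $t\in(0,1)$ admits arbitrarily small $h>0$ with
$$\psi(|\eta(t+h)-\eta(t)|)\ge(c_2/2)^d\,h.$$
For any $\delta>0$, Vitali's covering theorem gives finitely many disjoint such intervals $[t,t+h]\subset[0,1]$, each shorter than $\delta$, of total length at least $1/2$. Complete them to a partition of mesh less than $\delta$. This yields $c_0=V[0,1]\ge\frac12(c_2/2)^d>0$, and the theorem is proved. ∎

## References

- **[Be]** V. Beffara, The dimension of the SLE curves, *Ann. Probab.* 36 (2008).
- **[CR]** M. Csörgő and P. Révész, How small are the increments of a Wiener process?, *Stochastic Process. Appl.* 8 (1979).
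- **[DMS]** B. Duplantier, J. Miller and S. Sheffield, Liouville quantum gravity as a mating of trees, *Astérisque* 427 (2021).
- **[FT]** P. Friz and H. Tran, On the regularity of SLE trace, *Forum Math. Sigma* 5 (2017).
- **[GHM]** E. Gwynne, N. Holden and J. Miller, An almost sure KPZ relation for SLE and Brownian motion, *Ann. Probab.* 48 (2020).
- **[GMS]** E. Gwynne, J. Miller and S. Sheffield, Harmonic functions on mated-CRT maps, *Electron. J. Probab.* 24 (2019).
- **[HS]** N. Holden and X. Sun, SLE as a mating of trees in Euclidean geometry, *Comm. Math. Phys.* 364 (2018).
- **[HY]** N. Holden and Y. Yuan, Regularity of the Schramm–Loewner evolution: up-to-constant variation and modulus of continuity, *Ann. Probab.* 54 (2026), 367–420; arXiv:2211.15609.
- **[KR]** P. Koskela and S. Rohde, Hausdorff dimension and mean porosity, *Math. Ann.* 309 (1997).
- **[LR]** G. Lawler and M. Rezaei, Minkowski content and natural parameterization for the Schramm–Loewner evolution, *Ann. Probab.* 43 (2015).
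- **[LW]** G. Lawler and B. Werness, Multi-point Green's functions for SLE and an estimate of Beffara, *Ann. Probab.* 41 (2013).
- **[MS]** J. Miller and S. Sheffield, Imaginary geometry IV, *Probab. Theory Related Fields* 169 (2017).
- **[Po]** Ch. Pommerenke, *Univalent Functions*, Vandenhoeck & Ruprecht, 1975.
- **[Ta]** S. J. Taylor, Exact asymptotic estimates of Brownian path variation, *Duke Math. J.* 39 (1972).
- **[We]** B. Werness, Regularity of Schramm–Loewner evolutions, annular crossings, and rough path theory, *Electron. J. Probab.* 17 (2012).
- **[Yu]** Y. Yuan, Refined regularity of SLE, arXiv:2109.12992.
- **[Z1]** D. Zhan, SLE loop measures, *Probab. Theory Related Fields* 179 (2021).
- **[Z2]** D. Zhan, Optimal Hölder continuity and dimension properties for SLE with Minkowski content parametrization, *Probab. Theory Related Fields* 175 (2019).
- **[Z3]** D. Zhan, Uniform dimension theorem for SLE in natural time, arXiv:2611.02493.
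- **[Z4]** D. Zhan, Exponential integrability of SLE Minkowski content, arXiv:2611.34878.
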